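\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A short proof of Matsumura's ampleness criterion]
{A short proof of Matsumura's\\ ampleness criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsumura's criterion says that a pseudo-effective, numerically
non-trivial line bundle on a projective manifold is ample if singular
positive metrics on subvarieties always extend. We give a short proof
by means of an extremal positive $dd^c$-closed current. It needs no
intersection-theoretic criterion, volume formula, resolution of
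singularities or gluing, and it assumes no regularity of the extended
metrics.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $X$ is a compact connected complex manifold of
dimension $n\geq 1$, $\omega$ is a hermitian form on $X$, and $\theta$
is a smooth closed real $(1,1)$-form. We normalize
$dd^c=\frac{i}{2\pi}\partial\bar\partial$. A function
$u:X\to[-\infty,\infty)$, $u\not\equiv-\infty$, is
\emph{$\theta$-psh} if it is locally the sum of a plurisubharmonic
function and a smooth function, and $\theta+dd^cu\geq0$. These
functions form the set $\Psh(X,\theta)$. When $\theta$ represents the
first Chern class $c_1(L)\in H^2(X,\mathbb R)$ of a line bundle $L$ on
a projective manifold, they describe the singular positive metrics on
$L$, and $L$ is called \emph{pseudo-effective} if there is at least one.

Coman, Guedj and Zeriahi showed that such metrics extend from
subvarieties when $L$ is ample.

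\begin{theo}[{\cite[Theorem B]{CGZ13}}]
Suppose that $X$ is projective and that $\theta$ is a K\"ahler form in
$c_1(L)$. Then every $\theta|_V$-psh function on a subvariety
$V\subset X$ is the restriction of an element of $\Psh(X,\theta)$.
\end{theo}

The subject of this note is the converse, due to Matsumura.

\begin{theo}[{\cite[Theorem 1.2]{Mat}}]\label{Main}
Suppose that $X$ is projective, that $L$ is pseudo-effective with
$c_1(L)\neq0$, and that $\theta$ represents $c_1(L)$. If every
$\theta|_V$-psh function on every subvariety $V\subset X$ is the
restriction of an element of $\Psh(X,\theta)$, then $L$ is ample.
\end{theo}

We use the hypothesis only for smooth connected complete intersection
curves. As in \cite{Mat}, it provides functions with a pole at one
given point and a finite value at another. We show that this alone
forces strict positivity.

\begin{theo}\label{Sep}
Let $X$ be a compact connected complex manifold, and assume:
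\begin{enumerate}
\item[$(*)$] for any two distinct points $p,q\in X$, there is
$u\in\Psh(X,\theta)$ with $u(p)=-\infty$ and $u(q)>-\infty$.
\end{enumerate}
Then $\theta+dd^c\psi$ is a K\"ahler form for some smooth function
$\psi$.
\end{theo}

The difficulty is that the function $u$ in $(*)$ need not be bounded
below near $q$. Earlier proofs glue a local strictly psh function into
a ball around $p$, which requires a lower bound on the whole boundary
sphere. Matsumura seeks this bound through Demailly's approximation,
and then concludes by Boucksom's volume inequality, resolution of
singularities and the Nakai--Moishezon criterion.\footnote{In Section 3
of the arXiv version of \cite{Mat}, the finite cover $\{W_{y_i}\}$ of
the sphere is chosen after the approximation parameter $\varepsilon$,
while $U=\bigcap_iU_{y_i}$ has to be independent of $\varepsilon$. We
do not see how to obtain this uniformity from the argument there.
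Nothing of the kind is needed below.}
Coman, Guedj and Zeriahi \cite[Proposition 3.5]{CGZ22} give a short
direct gluing proof, but under a stronger hypothesis: the extension
must be bounded below near every point near which the given function
is. From the hypothesis of Theorem \ref{Main} their argument yields
nefness. They also report that Meng and Wang \cite{MW} found a
stronger extension property necessary for the K\"ahler conclusion.
Our proof shows that no strengthening is needed, even for
transcendental classes.

We replace the gluing by duality. If the class of $\theta$ is not
K\"ahler, there is an extremal positive $dd^c$-closed current $T$ with
$\langle T,\theta\rangle\leq0$. A one-line convexity inequality shows
that the difference of two finite $\theta$-psh functions is constant
almost everywhere for $T$. By $(*)$, the current $T$ is then carried
by one point, which is absurd. We pass to the limit only under
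integrals, so pointwise information suffices. Apart from textbook
results, the only input is the smoothing of finite $\theta$-psh
functions, which \cite{CGZ22} also uses.

The duality goes back to Sullivan \cite{Su} and Harvey--Lawson
\cite{HL}. The use of extremality follows Sibony
\cite[Proposition 4.2]{Si}, who proved that continuous psh functions
are constant on the support of an extremal Levi current; Proposition
\ref{Key} is an analogue for differences of possibly discontinuous
$\theta$-psh functions. The idea of taking an upper envelope to obtain
an everywhere finite function, which can then be smoothed, comes from
the proof of \cite[Proposition 3.5 (i)]{CGZ22}.

Section 2 prepares the functions and the current. Section 3 contains
the proofs of Theorems \ref{Sep} and \ref{Main}, and Section 4
illustrates them with two examples.

\section{Preliminaries}

The first lemma supplies the functions to be extended. It corresponds
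to the first step of \cite{Mat}, and we prove it in full.

\begin{lemm}\label{curve}
Suppose that $X$ is projective, that the class of $\theta$ is not
zero, and that $\Psh(X,\theta)\neq\emptyset$. For distinct
$p,q\in X$, there are a smooth connected complete intersection curve
$C\subset X$ through $p,q$ and a function
$\varphi\in\Psh(C,\theta|_C)$ with $\varphi(p)=-\infty$ and
$\varphi(q)>-\infty$.
\end{lemm}

\begin{proof}
Embed $X$ in a projective space. Quadrics cut out the reduced set
$\{p,q\}$. Hence a general quadric through $p$ and $q$ is transverse
to $X$ at these two points, and by Bertini's theorem it is transverse
elsewhere. If $n\geq2$, the intersection is connected, being an ample
divisor \cite[Corollary III.7.9]{Ha}. After $n-1$ such cuts we reach
$C$.

Let $u\in\Psh(X,\theta)$. The positive current $\theta+dd^cu$ is not
zero, because its class is not zero. Therefore
\[
c:=\int_C\theta=2^{n-1}\int_X(\theta+dd^cu)\wedge\omega_{FS}^{n-1}>0,
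\]
where $\omega_{FS}$ is the Fubini--Study form. Since
$c\,\delta_p-\theta|_C$ has integral zero on the compact Riemann
surface $C$, we can solve $\theta|_C+dd^c\varphi=c\,\delta_p$. The
solution is smooth off $p$, and near $p$ it is $c\log|z|^2$ plus a
smooth function, for a coordinate $z$ centered at $p$.
\end{proof}

Next we pass from $(*)$ to a countable family of functions without
poles. We call a function \emph{finite} if it is real-valued at every
point; it need not be bounded.

\begin{lemm}\label{family}
Under $(*)$, there is a countable set $\G$ of finite $\theta$-psh
functions such that
\[
\sup_{g\in\G}\big(g(q)-g(p)\big)=+\infty
\quad\text{whenever } p\neq q.
\]
\end{lemm}

\begin{proof}
For $U$ in a countable base of open sets and $k\in\mathbb N$, let
$g_{U,k}$ be the upper semi-continuous regularization of
\[
\sup\{u\in\Psh(X,\theta)\mid u\leq0\text{ on }X,\ u\leq-k\text{ on }U\}.
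\]
Given $q$, condition $(*)$ provides $u\in\Psh(X,\theta)$ with
$u(q)>-\infty$, and $u-\max_Xu-k$ competes in this supremum. So
$g_{U,k}$ is finite. It is $\theta$-psh \cite[Chapter I, \S5]{De}, and
$g_{U,k}\leq-k$ on $U$ because $U$ is open.

For $p\neq q$, take $u$ as in $(*)$, normalized so that $u\leq0$. For
each $k$, upper semi-continuity gives a set $U$ of the base with
$p\in U\subset\{u<-k\}$. Then $g_{U,k}\geq u$, whence
$g_{U,k}(q)-g_{U,k}(p)\geq u(q)+k$. Thus $\G=\{g_{U,k}\}$ works.
\end{proof}

We recall some facts on currents (see \cite[Chapter III, \S1]{De}).
A positive current $T$ of bidimension $(1,1)$ has measure
coefficients, dominated by its trace measure $T\wedge\omega$. In
particular $hT$ is defined for every bounded Borel function $h$. Let
$\K$ be the set of such currents satisfying
\[
\langle T,\omega\rangle=1,\qquad
\langle T,dd^c\phi\rangle=0\quad\text{for all }\phi\in C^\infty(X,\mathbb R).
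\]
This set is convex and weakly compact.

\begin{lemm}\label{dual}
If no form $\theta+dd^c\psi$ with $\psi$ smooth is strictly positive,
then $\K$ has an extreme point $T$ with $\langle T,\theta\rangle\leq0$.
\end{lemm}

\begin{proof}
In the space of smooth real $(1,1)$-forms, the open convex cone of
strictly positive forms misses the affine subspace
$\theta+dd^cC^\infty(X,\mathbb R)$. The Hahn--Banach theorem gives a
current $S\neq0$ which is non-negative on the cone and non-positive on
the affine subspace. The first property means that $S$ is positive.
The second forces $S$ to vanish on $dd^cC^\infty(X,\mathbb R)$ and
gives $\langle S,\theta\rangle\leq0$. After scaling, $S\in\K$.

The minimizers of $\langle\,\cdot\,,\theta\rangle$ on $\K$ form a
non-empty compact face. By the Krein--Milman theorem this face has an
extreme point $T$, which is then extreme in $\K$.
\end{proof}

Finally, we quote the regularization theorem of Demailly \cite{De92},
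for which B\l ocki and Ko\l odziej gave an elementary proof. It
applies to all finite $\theta$-psh functions, since the Lelong number
vanishes at any point where the function is finite.

\begin{theo}[{\cite[Theorem 2]{BK}}]\label{reg}
Let $u\in\Psh(X,\theta)$ have zero Lelong number at every point. Then
there are smooth functions $u_j$ decreasing pointwise to $u$, and
numbers $\varepsilon_j\downarrow0$, such that
$\theta+dd^cu_j\geq-\varepsilon_j\omega$.
\end{theo}

\section{Proof of Theorem \ref{Main}}

The main point is the following proposition.

\begin{prop}\label{Key}
Let $T$ be an extreme point of $\K$ with
$\langle T,\theta\rangle\leq0$, and put $\mu=T\wedge\omega$. If $u$
and $v$ are finite $\theta$-psh functions, then $u-v$ is constant
$\mu$-almost everywhere.
\end{prop}

\begin{proof}
Let $\chi(s)=\log(1+e^s)$, so that $0<\chi'<1$ and $\chi''>0$. We
first show that $hT$ is $dd^c$-closed, where $h=\chi'(u-v)$.

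Take smooth $u_j\downarrow u$ and $v_j\downarrow v$ as in Theorem
\ref{reg}, with a common sequence $\varepsilon_j$. Fix
$\phi\in C^\infty(X,\mathbb R)$ and $t\in\mathbb R$, and set
\[
f_j=u_j-v_j+t\phi,\qquad w_j=v_j+\chi(f_j).
\]
Since $dd^c\chi(f_j)\geq\chi'(f_j)\,dd^cf_j$ by convexity, we have
\begin{align*}
\theta+dd^cw_j
&\geq\chi'(f_j)(\theta+dd^cu_j+t\,dd^c\phi)
 +\big(1-\chi'(f_j)\big)(\theta+dd^cv_j)\\
&\geq t\,\chi'(f_j)\,dd^c\phi-\varepsilon_j\omega.
\end{align*}
We pair this with $T$. As $w_j$ is smooth, the left side gives
$\langle T,\theta\rangle\leq0$. Hence
\[
t\int_X\chi'(f_j)\,dd^c\phi\wedge T\leq\varepsilon_j.
\]
Here $dd^c\phi\wedge T$ is a fixed finite signed measure, $\chi'$ is
bounded, and $f_j\to u-v+t\phi$ at every point. Dominated convergence
yields
\[
t\int_X\chi'(u-v+t\phi)\,dd^c\phi\wedge T\leq0.
\]
Divide by $|t|$, and let $t\to0$ through positive and through negative
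values. By dominated convergence again,
$\int_Xh\,dd^c\phi\wedge T=0$, as claimed.

The number $a=\int_Xh\,d\mu$ lies in $(0,1)$, and
\[
T=a\cdot\frac{hT}{a}+(1-a)\cdot\frac{(1-h)T}{1-a}
\]
is a convex combination of two elements of $\K$. Extremality gives
$hT=aT$, so $h=a$ holds $\mu$-almost everywhere. Since $\chi'$ is
injective, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sep}]
Suppose that the conclusion fails. Take $T$ from Lemma \ref{dual} and
$\G$ from Lemma \ref{family}, and put $\mu=T\wedge\omega$. Because
$\G$ is countable, Proposition \ref{Key} gives a Borel set $E$ with
$\mu(E)=1$ on which all differences $g-g'$ with $g,g'\in\G$ are
constant. For $p,q\in E$, the number $g(q)-g(p)$ is thus independent
of $g\in\G$, and Lemma \ref{family} forces $p=q$.

So $T$ is supported at a single point $p$. Cutting off a large
multiple of $|z|^2$ in a chart, we find a smooth function $\phi$ on
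$X$ with $dd^c\phi\geq\omega$ near $p$. Then
\[
0=\langle T,dd^c\phi\rangle\geq\langle T,\omega\rangle=1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $p\neq q$, extend the function $\varphi$ of Lemma \ref{curve} from
$C$ to $X$. This proves $(*)$. By Theorem \ref{Sep}, the class
$c_1(L)$ contains a K\"ahler form, and $L$ is ample by Kodaira's
embedding theorem.
\end{proof}

Only the appeal to Kodaira's theorem involves the line bundle. Thus,
on a projective manifold, any non-zero pseudo-effective real
$(1,1)$-class with the extension property for smooth connected curves
is a K\"ahler class.

\section{Examples}

\begin{ex}
(Condition $(*)$ is needed for all pairs of points.)
Following \cite[Example 4.1]{Mat}, let $\pi:X\to\PP^2$ be the blow-up
of a point, $D$ the exceptional curve, and $\theta=\pi^*\omega_{FS}$.
If $\pi(p)\neq\pi(q)$, choose a linear form $\ell$ vanishing at
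$\pi(p)$ but not at $\pi(q)$. The pull-back of
$\log(|\ell(z)|^2/\|z\|^2)$ is then a function as in $(*)$. On the
other hand $\theta|_D=0$, so the class of $\theta$ is not K\"ahler.
The current $[D]/\int_D\omega$ lies in $\K$ and annihilates $\theta$,
and every $\theta$-psh function is constant on $D$.
\end{ex}

\begin{ex}
(Extremality is needed in Proposition \ref{Key}.)
Let $X=\PP^1\times\PP^1$, with projections $\pi_1,\pi_2$, and put
$\theta=\pi_1^*\omega_{FS}$ and $\omega=\theta+\pi_2^*\omega_{FS}$.
If $F_0$ and $F_\infty$ are the fibers of $\pi_1$ over $0$ and
$\infty$, then $T=\frac12([F_0]+[F_\infty])$ lies in $\K$ and
annihilates $\theta$. Take $v=0$ and $u=f\circ\pi_1$, where $f$ is a
smooth $\omega_{FS}$-psh function with $f(0)\neq f(\infty)$. The
current $hT$ in the proof of Proposition \ref{Key} is still
$dd^c$-closed, but it gives different weights to the two fibers, and
$u-v$ is not constant almost everywhere.
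\end{ex}

\end{document}
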